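\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Hk}{H^1_{\rm kin}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Kinetic Brownian motion on arbitrary manifolds]{Spectral asymptotics for kinetic Brownian motion on arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

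\begin{abstract}
We extend the convergence theorem of Ren--Tao for kinetic Brownian motion from closed manifolds to all Riemannian manifolds, with no assumption on completeness, curvature or boundary. The resolvent always converges to that of a self-adjoint Laplacian, and we give a necessary and sufficient condition for convergence to a discrete spectrum. The condition holds on every open subset of a closed manifold, where the limit need not be the Dirichlet Laplacian. It can fail on a complete manifold whose Laplace spectrum is discrete. On complete manifolds, the averaged resolvent converges at the optimal rate exactly when the $L^2$ Calder\'on--Zygmund inequality holds.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\geq2$. It need not be compact or complete, so it may be the interior of a manifold with boundary, or any open subset of another manifold. On the unit sphere bundle $SM$ we have the geodesic vector field $X$ and the nonnegative Laplacian $\Delta_V$ of the fibers. \emph{Kinetic Brownian motion} is the diffusion $Z_t=(x_t,v_t)$ generated by $-P_\gamma$, where
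\[
P_\gamma=-\gamma X+c_n\gamma^2\Delta_V,\qquad c_n=\frac1{n(n-1)},\quad\gamma>0.
\]
It is killed at the time $\zeta\leq\infty$ at which it leaves all compact sets. We realize $P_\gamma$ on $L^2(SM)$ through its resolvent (see Lemma \ref{lem:def}):
\begin{equation}\label{eq:def}
(P_\gamma+\tau)^{-1}f(z)=\EE_z\int_0^\zeta e^{-\tau t}f(Z_t)\,dt,\qquad\tau>0.
\end{equation}
For closed $M$ this is the operator studied in \cite{RT}.

View $L^2(M)$ as the subspace of functions constant on the fibers, with orthogonal projection $\Pi$, and set
\[
\Hk(M):=\Dom(P_\gamma)\cap L^2(M).
\]
We will see that this is a closed subspace of $H^1(M)$ which contains $H^1_0(M)$ and does not depend on $\gamma$. Let $L_M$ be the self-adjoint operator of the form $\|\nabla u\|^2$ on $\Hk(M)$. It is a realization of the nonnegative Laplacian $\Delta_M$, and it is the usual one if $M$ is complete, since then $H^1_0=H^1$. Put
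\[
E_\gamma(\lambda):=(P_\gamma-\lambda)^{-1}-(L_M-\lambda)^{-1}\Pi .
\]
We write $\sigma(P_\gamma)\to\sigma(L_M)$ if the following hold as $\gamma\to\infty$. Each point of $\sigma(L_M)$ is a limit of points of $\sigma(P_\gamma)$. Each compact set disjoint from $\sigma(L_M)$ is eventually disjoint from $\sigma(P_\gamma)$. For each circle disjoint from $\sigma(L_M)$, the two Riesz projectors eventually have the same rank.

\begin{thm}\label{thm:main}
Let $M$ be any Riemannian manifold of dimension $n\geq 2$.
\begin{enumerate}[\rm(a)]
\item Let $U\Subset\CC\setminus[0,\infty)$. Uniformly for $\lambda\in U$, we have $E_\gamma(\lambda)\to0$ strongly on $L^2(SM)$, and for all $s\in\RR$ and $\chi\in C_c^\infty(M;\RR)$,
\begin{equation}\label{eq:local}
\|\chi E_\gamma(\lambda)\chi\|_{H^s\to H^{s+2/3}}\to0,\qquad\gamma\to\infty.
\end{equation}
Each point of $\sigma(L_M)$ is a limit of points of $\sigma(P_\gamma)$.
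\item The following are equivalent.
\begin{enumerate}[\rm(i)]
\item For each $r>0$ and all large $\gamma$, the spectrum of $P_\gamma$ in $\{|\lambda|\leq r\}$ consists of isolated eigenvalues of finite algebraic multiplicity.
\item $L_M$ has compact resolvent and $\sigma(P_\gamma)\to\sigma(L_M)$.
\item $L_M$ has compact resolvent and $\|E_\gamma(\lambda)\|_{L^2\to L^2}\to0$ uniformly on each $U\Subset\CC\setminus\sigma(L_M)$.
\end{enumerate}
When they hold, \eqref{eq:local} is valid for every $U\Subset\CC\setminus\sigma(L_M)$.
\end{enumerate}
\end{thm}

Thus the eigenvalues converge as soon as the essential spectrum of $P_\gamma$ escapes to infinity. On a closed manifold (i) holds and we may take $\chi=1$. This gives the theorem of Ren--Tao \cite[Theorem 1]{RT}, with a gain of $2/3$ of a derivative in place of $1/4$. Their rate $\gamma^{-1/10}$ becomes $\gamma^{-1}$ by Theorem \ref{thm:complete} below.

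As a first application, boundaries require no regularity at all. The next theorem includes every bounded open subset of $\RR^n$. Functions on $SM$ are extended by zero.

\begin{thm}\label{thm:open}
Let $M$ be any nonempty open subset of a closed Riemannian manifold $N$. Then $P_\gamma$ and $L_M$ have compact resolvent, $\sigma(P_\gamma)\to\sigma(L_M)$, and for every $\sigma<1/3$,
\[
\|E_\gamma(\lambda)\|_{L^2(SM)\to H^\sigma(SN)}\to0,\qquad\gamma\to\infty,
\]
uniformly on each $U\Subset\CC\setminus\sigma(L_M)$. There is an open subset of the flat torus for which $E_\gamma(-1)1\notin H^\sigma(SN)$ for all $\gamma>0$ and $\sigma>1/3$.
\end{thm}

One might expect $L_M$ to be the Dirichlet Laplacian. This is false in general.

\begin{thm}\label{thm:bc}
\begin{enumerate}[\rm(a)]
\item On any $M$, a smooth $u\in H^1(M)$ lies in $\Hk(M)$ if and only if, for almost every starting point, $\lim_{t\uparrow\zeta}u(x_t)=0$ almost surely on $\{\zeta<\infty\}$.
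\item Let $M$ be open in a closed manifold $N$, and let $\widetilde H^{1/2}(M)$ be the closure of $C_c^\infty(M)$ in $H^{1/2}(N)$. Then
\[
H^1(M)\cap W^{1,1}_0(M)\subset\Hk(M)\subset H^1(N)\cap\widetilde H^{1/2}(M).
\]
If $M$ has continuous boundary, then $L_M$ is the Dirichlet Laplacian.
\item Let $N$ be closed and connected, $F\subsetneq N$ closed, and $M=N\setminus F$. If the Hausdorff measure $\mathcal H^{n-1}(F)$ vanishes, then $L_M=\Delta_N$. If $\dim_HF>n-1$, then $\inf\sigma(L_M)>0$.
\end{enumerate}
\end{thm}

The first Dirichlet eigenvalue of $N\setminus F$ is positive as soon as $\dim_HF>n-2$. So for $n-2<\dim_HF<n-1$, the spectrum of $P_\gamma$ converges, but not to the spectrum of killed Brownian motion.

The second application is to complete manifolds. We write $\mathring\nabla^2w$ for the trace-free Hessian.

\begin{thm}\label{thm:complete}
Let $M$ be complete.
\begin{enumerate}[\rm(a)]
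\item For real $f\in L^2(M)$ and $w=(\Delta_M+1)^{-1}f$,
\begin{equation}\label{eq:exact}
\lim_{\gamma\to\infty}\gamma^2(E_\gamma(-1)f,f)=n\|\nabla w\|^2+\frac{n(n-1)}{n+2}\|\mathring\nabla^2w\|^2\in[0,\infty].
\end{equation}
\item $\|\Pi E_\gamma(-1)\Pi\|_{L^2\to L^2}=\Ocal(\gamma^{-2})$ if and only if $M$ satisfies the Calder\'on--Zygmund inequality
\begin{equation}\label{eq:CZ}
\|\nabla^2w\|\leq C(\|\Delta_Mw\|+\|w\|),\qquad w\in C_c^\infty(M).
\end{equation}
In that case $\sigma(P_\gamma)\to\sigma(\Delta_M)$, whether or not the spectrum is discrete, and
\begin{equation}\label{eq:rate}
\|E_\gamma(\lambda)\|_{L^2\to L^2}+\|\chi E_\gamma(\lambda)\chi\|_{H^s\to H^{s+2/3}}=\Ocal(\gamma^{-1})
\end{equation}
for all $s,\chi$, uniformly on each $U\Subset\CC\setminus\sigma(\Delta_M)$. The order $\gamma^{-1}$ cannot be improved. If $\operatorname{Ric}\geq-\kappa$ with $\kappa\geq0$, then \eqref{eq:CZ} holds and
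\[
\|E_\gamma(-1)\|_{L^2\to L^2}\leq2\sqrt n\,\gamma^{-1}+2n(2+\kappa)\gamma^{-2}.
\]
\item In every dimension $n\geq2$ there is a complete $M$ on which $\Delta_M\geq1$ has compact resolvent, while $0\in\sigma(P_\gamma)$ for every $\gamma>0$.
\end{enumerate}
\end{thm}

Convergence in law of kinetic Brownian motion to Brownian motion is due to Li \cite{Li} and Angst--Bailleul--Tardif \cite{ABT}. The latter prove it on every complete and stochastically complete manifold. Spectral convergence was obtained by Kolb--Weich--Wolf \cite{KWW} for surfaces of constant curvature, and by Ren--Tao for locally symmetric spaces \cite{RT0} and then for closed manifolds \cite{RT}. The corresponding results for the hypoelliptic Laplacian on closed manifolds are due to Bismut--Lebeau \cite{BL} and Nier--Sang--White \cite{NSW}.

With a boundary, the closest results we know concern other models in regular domains. Bardos--Santos--Sentis \cite{BSS} treat the critical eigenvalue in neutron transport. Ramil \cite{Ra} proves convergence of the first eigenvalue of the absorbed Langevin process in a $C^2$ domain. Nier \cite{Ni} proves subelliptic estimates up to a smooth boundary. Kinetic traces are delicate (see \cite{NV}), and our proofs do not use them. The inequality \eqref{eq:CZ} was studied by G\"uneysu--Pigola \cite{GP}, who showed that it fails on some complete surfaces.

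Two borderline cases are not settled here.
\begin{que}
Does Theorem \ref{thm:open} hold for $\sigma=1/3$? Which closed sets $F$ of dimension exactly $n-1$ satisfy $L_{N\setminus F}=\Delta_N$?
\end{que}

Section \ref{sec:2} proves Theorem \ref{thm:main}. In place of the Grushin problem of \cite{RT}, we use that $\Pi(P_\gamma+1)^{-1}\Pi$ is self-adjoint and decreases in $\gamma$, so that it has a limit. The main difficulty is to find the boundary condition of this limit. We do so by multiplying a solution by its velocity reversal, which cancels the killing (Proposition \ref{prop:limit}). Section \ref{sec:3} proves Theorems \ref{thm:open} and \ref{thm:bc}, and Section \ref{sec:4} proves Theorem \ref{thm:complete}.

Several ingredients are borrowed. The even--odd splitting is classical in transport theory, and self-adjointness with respect to velocity reversal is central in \cite{Bi}. The space $\Wcal$ below goes back to H\"ormander \cite{Ho}; see also \cite{AAMN}. Proposition \ref{prop:hypo} is a version, uniform in $\gamma$, of the estimate with gain $2/3$ in \cite{Sm}, proved by commutator arguments as in \cite{Ko,Bo}. The exponent $1/3$ occurs for nonnegative kinetic subsolutions in \cite{GM}. Theorem \ref{thm:complete}(b) is analogous to criteria for large coupling convergence \cite{BD}, and the example in (c) uses thin necks, as do the examples for Cheeger's constant in \cite{Bu}.

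\section{Convergence of spectrum}\label{sec:2}

\subsection{Decomposition of $L^2(SM)$}
We give the fibers mass one and write $\|\cdot\|$, $(\cdot,\cdot)$ for the $L^2$ norm and product. Let $V_k$ be the space of fiberwise spherical harmonics of degree $k$, with projection $\Pi_k$. Thus $\Pi_0=\Pi$, and we put $\Pi^\perp=I-\Pi$. Let $Ju(x,v)=u(x,-v)$ and $D=\sqrt{c_n}\,\nabla^V$. Then $D^*D=c_n\Delta_V$ equals $1/n$ on $V_1$ and $2/(n-1)$ on $V_2$, and
\begin{equation}\label{eq:gap}
\|\Pi^\perp u\|\leq\sqrt n\,\|Du\|.
\end{equation}
The field $X$ is formally skew-adjoint, anticommutes with $J$, and maps $V_k$ to $V_{k-1}\oplus V_{k+1}$ \cite[Section 2.1]{RT}. For a function $w$ on $M$ we have $Xw=\langle\nabla w,v\rangle$ and $X^2w=\nabla^2w(v,v)$. Hence, with $Qw:=n\mathring\nabla^2w(v,v)\in V_2$,
\begin{equation}\label{eq:Q}
n\|Xw\|^2=\|\nabla w\|^2,\qquad nX^2w=-\Delta_Mw+Qw,\qquad\|Qw\|^2=\frac{2n}{n+2}\|\mathring\nabla^2w\|^2.
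\end{equation}
Over a compact set we can write $D^*D=\sum Y_j^*Y_j$ with finitely many vertical vector fields, and $X,Y_j,[Y_j,X]$ span the tangent space. By H\"ormander's theorem \cite{Ho}, $P_\gamma$ plus any smooth function is hypoelliptic.

Fix a smooth proper function $\rho:M\to[0,\infty)$, and put $W=|\nabla\rho|^2$. Let $\chi_k=\chi_0(\rho/k)$, where $\chi_0\in C_c^\infty(\RR;[0,1])$ equals one near $0$. Then $|X\chi_k|\leq Ck^{-1}W^{1/2}$. We approximate the killed process using the operators
\[
P^\eps_\gamma=P_\gamma+\eps\gamma W,\qquad\eps>0.
\]

\begin{lem}\label{lem:def}
The closure of $P_\gamma^\eps$ on $C_c^\infty(SM)$ is maximal accretive. As $\eps\to0$, its resolvent converges strongly to \eqref{eq:def}. The latter is the resolvent of a maximal accretive operator $P_\gamma$, which acts as the differential operator and has $C_c^\infty(SM)$ in its domain. Moreover $P_\gamma^*=JP_\gamma J$, and
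\begin{equation}\label{eq:energy}
\gamma^2\|Du\|^2\leq\Re(P_\gamma u,u),\qquad u\in\Dom(P_\gamma).
\end{equation}
\end{lem}
\begin{proof}
Let $u\in L^2\cap C^\infty$ be real, with $(P^\eps_\gamma+\tau)u\leq0$. Pairing with $\chi_k^2u_+$ gives
\[
\tau\|\chi_ku_+\|^2+\eps\gamma\|W^{1/2}\chi_ku_+\|^2\leq C\gamma k^{-1}\|W^{1/2}\chi_ku_+\|\,\|u\|.
\]
So $\|\chi_ku_+\|=\Ocal(k^{-1})$, and $u\leq0$. The same applies to the transpose $JP_\gamma^\eps J$. By hypoellipticity, $(P_\gamma^\eps+\tau)C_c^\infty$ is therefore dense. Hence the closure is maximal accretive, its adjoint is $JP_\gamma^\eps J$, and its resolvent preserves positivity.

Let $T^\eps$ be the right side of \eqref{eq:def} with the extra factor $\exp(-\eps\gamma\int_0^tW(x_s)ds)$. For $0\leq f\in C_c^\infty$, It\^o's formula applied to the smooth function $(P_\gamma^\eps+\tau)^{-1}f\geq0$ gives $T^\eps f\leq(P_\gamma^\eps+\tau)^{-1}f$. So $T^\eps$ is bounded on $L^2$. It\^o's formula also gives $T^\eps(P_\gamma^\eps+\tau)\phi=\phi$ for $\phi\in C_c^\infty$. Thus $T^\eps=(P^\eps_\gamma+\tau)^{-1}$.

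By monotone convergence, $T^\eps$ tends strongly to \eqref{eq:def}. The limit satisfies the resolvent identity, has norm at most $1/\tau$, and maps $(P_\gamma+\tau)\phi$ to $\phi$ for $\phi\in C_c^\infty$. So it is the resolvent of a maximal accretive operator. The formula for the adjoint and the differential equation pass to the limit. Finally, for $u_\eps=(P_\gamma^\eps+1)^{-1}F$, approximation by $C_c^\infty$ in the graph norm gives
\begin{equation}\label{eq:energyeps}
\|u_\eps\|^2+\gamma^2\|Du_\eps\|^2+\eps\gamma\|W^{1/2}u_\eps\|^2=\Re(F,u_\eps).
\end{equation}
Letting $\eps\to0$ proves \eqref{eq:energy}.
\end{proof}

For closed $M$ we can take $\rho=0$, so $C^\infty(SM)$ is a core for $P_\gamma$.

\subsection{Monotonicity and invertibility lemmas}
Set
\[
R_\gamma=(P_\gamma+1)^{-1},\qquad R^\eps_\gamma=(P^\eps_\gamma+1)^{-1},\qquad K_\gamma=\Pi R_\gamma\Pi.
\]
Since $R_\gamma^*=JR_\gamma J$, the operator $K_\gamma$ is self-adjoint and nonnegative. By \eqref{eq:gap} and \eqref{eq:energy}, both $\Pi^\perp R_\gamma$ and $R_\gamma\Pi^\perp$ have norm at most $\sqrt n/\gamma$. Hence
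\begin{equation}\label{eq:RK}
\|R_\gamma-K_\gamma\|\leq2\sqrt n\,\gamma^{-1}.
\end{equation}

\begin{lem}\label{lem:mono}
If $\gamma<\gamma'$, then $K_{\gamma'}\leq K_\gamma$. The space $\Hk(M)$ is closed in $H^1(M)$, contains $H^1_0(M)$, and is independent of $\gamma$.
\end{lem}
\begin{proof}
All the operators are real, so we work with real functions. For $u=R_\gamma^\eps F$ and $u'=R_{\gamma'}^\eps F'$ we have
\begin{equation}\label{eq:cross}
\gamma'(F,Ju')-\gamma(u,JF')=(\gamma'-\gamma)\big[(u,Ju')-\gamma\gamma'(Du,DJu')\big].
\end{equation}
Indeed, for $u,u'\in C_c^\infty$ the terms containing $X$ and $W$ cancel, and the general case follows by density.

Take $F=F'=f\in L^2(M)$, and put $q=(f,u)$, $q'=(f,u')$. By \eqref{eq:energyeps} the bracket is at most $(q+q')/2$. So $\gamma'q'-\gamma q\leq(\gamma'-\gamma)(q+q')/2$, which says $q'\leq q$. Letting $\eps\to0$ gives $K_{\gamma'}\leq K_\gamma$.

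On $\Dom(P_\gamma)\cap L^2(M)$ we have $P_\gamma\phi=-\gamma X\phi$, so the graph norm is equivalent to the $H^1$ norm. This space is thus closed in $H^1$, and it contains $C_c^\infty(M)$. Let $\phi$ belong to it, and take $F=\phi-\gamma X\phi$ in \eqref{eq:cross}, with $\gamma'$ and $F'$ arbitrary. As $\eps\to0$ we have $u\to\phi$, and \eqref{eq:energyeps} gives
\[
\gamma^2\|Du\|^2\leq(F,u)-\|u\|^2\to-\gamma(X\phi,\phi)=0.
\]
Since $Du'$ stays bounded, \eqref{eq:cross} becomes $(\phi-\gamma'X\phi,JR_{\gamma'}F')=(\phi,JF')$. That is, $\phi=R_{\gamma'}(\phi-\gamma'X\phi)\in\Dom(P_{\gamma'})$.
\end{proof}

\begin{lem}\label{lem:inv}
If $\Im\lambda\neq0$ and $|\lambda|\leq\gamma^2/4n$, then $P_\gamma-\lambda$ is invertible and
\[
\|(P_\gamma-\lambda)^{-1}\|\leq3/|\Im\lambda|.
\]
Consequently, if $\lambda_0\in\RR$, $|\lambda_0|+r\leq\gamma^2/4n$ and the circle $|\lambda-\lambda_0|=r$ avoids $\sigma(P_\gamma)$, then on this circle
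\begin{equation}\label{eq:circle}
\big\|((\lambda-\lambda_0)^2-r^2)(P_\gamma-\lambda)^{-1}\big\|\leq6r.
\end{equation}
\end{lem}
\begin{proof}
Let $F=(P_\gamma-\lambda)u$. The number $(P_\gamma u,Ju)$ is real, so $|\Im\lambda|\,(u,Ju)\leq\|F\|\|u\|$. By \eqref{eq:gap} and \eqref{eq:energy},
\[
(u,Ju)\geq\|u\|^2-2\|\Pi^\perp u\|^2\geq\tfrac12\|u\|^2-2n\gamma^{-2}\|F\|\|u\|.
\]
These give $|\Im\lambda|\,\|u\|\leq3\|F\|$. The adjoint satisfies the same bound, which proves invertibility. On the circle, $|(\lambda-\lambda_0)^2-r^2|=2r|\Im\lambda|$.
\end{proof}

\subsection{The limit operator}
Let $\Vcal$ be the Hilbert space with squared norm $\|u\|^2+\|Du\|^2$, and let $\Vcal'$ be its dual. Put
\[
\Wcal=\{u\in\Vcal:Xu\in\Vcal'\},\qquad\|u\|_\Wcal^2=\|u\|_\Vcal^2+\|Xu\|_{\Vcal'}^2,
\]
and let $\Wcal_0$ be the closure of $C_c^\infty(SM)$ in $\Wcal$. Since $X$ maps $V_0$ to $V_1$, we have $\Wcal\cap L^2(M)=H^1(M)$, with equivalent norms. Multiplication by a bounded function on $M$ is bounded on $\Vcal$ and on $\Vcal'$. Write $G=(L_M+1)^{-1}\Pi$.

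\begin{prop}\label{prop:limit}
As $\gamma\to\infty$, $K_\gamma$ decreases to $G$ and $R_\gamma\to G$ strongly. Moreover $\Hk(M)=\Wcal_0\cap L^2(M)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:mono} and \eqref{eq:RK}, $K_\gamma$ and $R_\gamma$ have a common strong limit. Fix a real $f\in L^2(M)$, and let $w=\lim R_\gamma f\in L^2(M)$.

\emph{Step 1: the weak equation.} Write $R_\gamma f=a+\gamma^{-1}b$, with $a$ even and $b$ odd under $J$. Then $a\to w$. The equation and \eqref{eq:energy} give
\begin{gather}
(\gamma^2D^*D+1)a-Xb=f,\qquad(D^*D+\gamma^{-2})b=Xa,\label{eq:ab}\\
\|a\|^2+\gamma^2\|Da\|^2+\|Db\|^2\leq(f,a)\leq\|f\|^2.\label{eq:aben}
\end{gather}
So $b$ is bounded in $\Vcal$, and each weak limit $b_\infty$ is odd and solves $D^*Db_\infty=Xw$. It follows that $w\in H^1(M)$ and
\begin{equation}\label{eq:blim}
b\rightharpoonup nXw.
\end{equation}
For $\phi\in\Hk(M)$, we use $R_\gamma^*f=a-\gamma^{-1}b$ to get
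\begin{equation}\label{eq:weak}
(f,\phi)=(R_\gamma^*f,\phi-\gamma X\phi)=(a,\phi)+(b,X\phi).
\end{equation}
In the limit, $(f,\phi)=(w,\phi)+(\nabla w,\nabla\phi)$. It remains to prove that $w\in\Hk(M)$.

\emph{Step 2: $\Wcal_0\cap L^2(M)\subset\Hk(M)$.} Let $F\in L^2(SM)$ and $y=R_\gamma^*F\in\Vcal$. The identity
\[
(\phi,F)=(\phi,y)+\gamma^2(D\phi,Dy)-\gamma(X\phi,y)
\]
extends by continuity from $\phi\in C_c^\infty$ to $\phi\in\Wcal_0$. If also $\phi\in L^2(M)$, it says that $\phi=R_\gamma(\phi-\gamma X\phi)$.

\emph{Step 3: $w\in\Wcal_0$ when $f\in C_c^\infty(M;[0,1])$.} Let $\gamma\geq1$ and $u=R_\gamma^\eps f$. Then $u$ is smooth, and $0\leq u\leq1$ by the probabilistic formula. With $m=\eps W+\gamma^{-1}$,
\[
Xu=\gamma D^*Du+mu-\gamma^{-1}f,\qquad XJu=-\gamma D^*DJu-mJu+\gamma^{-1}f.
\]
In the equation for the product $p=u\,Ju$, the terms containing $m$ cancel:
\[
Xp=\gamma D^*(Ju\,Du-u\,DJu)+\gamma^{-1}f\,(u-Ju).
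\]
By \eqref{eq:energyeps}, $\|p\|_\Wcal\leq C\|f\|$ with $C$ independent of $\gamma$ and $\eps$. Also $\chi_kp\in C_c^\infty(SM)$, and
\[
\|(X\chi_k)p\|\leq Ck^{-1}\|W^{1/2}u\|\to0,\qquad k\to\infty.
\]
Choose first $\gamma$ large, then $\eps$ small, then $k$ large. This gives a sequence $p_j\in C_c^\infty(SM;[0,1])$ which is bounded in $\Wcal$ and converges to $w^2$ in $L^2$.

For $\delta>0$, the function $\psi=(w+\delta)^{-1}$ on $M$ is bounded, and $\nabla\psi\in L^2$. Each $\psi p_j$ is a compactly supported $H^1$ function, so it lies in $\Wcal_0$. The sequence $\psi p_j$ is bounded in $\Wcal$, because $X(\psi p_j)=\psi Xp_j+p_jX\psi$. Since $\Wcal_0$ is weakly closed, $w^2/(w+\delta)\in\Wcal_0$. As $\delta\to0$, these functions stay bounded in $H^1(M)$ and converge to $w$ in $L^2$. Hence $w\in\Wcal_0$.

The three steps show that $w=Gf$ for $f\in C_c^\infty(M;[0,1])$, and so for all $f$ by linearity and density. The functions $Gf$ in Step 3 lie in $\Wcal_0$ and span a dense subspace of $\Hk(M)$. With Step 2, this proves the last assertion.
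\end{proof}

\subsection{Uniform hypoelliptic estimates}
In this subsection $\gamma\geq1$, and implicit constants are independent of $\gamma$. First let $N$ be a closed manifold. Let $\Lambda=(1+\Delta)^{1/2}$, where $\Delta$ is the Sasaki Laplacian on $SN$. It commutes with $\Delta_V$ \cite[Theorem 1.5]{BB}, hence with $\Pi$. Put $\|u\|_s=\|\Lambda^su\|$ and $[u]_s=\|D\Lambda^su\|$, and let $\Psi^m$ denote any pseudodifferential operator of order $m$. By \eqref{eq:gap} and $Y_ju=Y_j\Pi^\perp u$,
\[
\|\Pi^\perp u\|_s+\|Y_ju\|_s\lesssim[u]_s.
\]

\begin{prop}\label{prop:hypo}
Let $u\in C^\infty(SN)$ and $P_\gamma u=f+\gamma f'$, with $\Pi f'=0$. For $s\in\RR$ and $\alpha\geq0$,
\begin{align}
\gamma[u]_s&\lesssim\|f\|_{s-\alpha}+\|f'\|_s+\|u\|_{s+\alpha},\label{eq:h1}\\
\|u\|_{s+2/3}&\lesssim\|f\|_s+\|f'\|_s+\|u\|_s.\label{eq:h2}
\end{align}
\end{prop}
\begin{proof}
Pairing the equation with $u$ in $H^r$ gives
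\begin{equation}\label{eq:pair}
\gamma^2[u]_r^2=\gamma\Re(Xu,u)_r+\Re(f,u)_r+\gamma\Re(f',\Pi^\perp u)_r.
\end{equation}
The commutator $[\Lambda^{2r},X]$ has order $2r$, and $\Pi[\Lambda^{2r},X]\Pi=0$. Hence $|\Re(Xu,u)_r|\lesssim\|\Pi^\perp u\|_r\|u\|_r$. Taking $r=s$ proves \eqref{eq:h1}.

Let $A$ and $B$ be the left and right sides of \eqref{eq:h2}. We may assume $B\leq A$. Use \eqref{eq:h1} with $\alpha=0$, and \eqref{eq:pair} with $r=s+1/3$. Since $\|u\|^2_{s+1/3}\leq AB$, we find
\begin{equation}\label{eq:v}
[u]_s\lesssim\gamma^{-1}B,\qquad[u]_{s+1/3}\lesssim\gamma^{-1/2}(AB)^{1/2}.
\end{equation}

Next, $Y_j\Lambda^{2r}X=\Lambda^{2r}XY_j+\Psi^{2r+1}$, and the symmetric part of $\Lambda^{2r}X$ has order $2r$. Therefore
\[
|\Re(D^*Du,Xu)_r|=\Big|\sum_j\Re(Y_ju,\Psi^{2r+1}u)\Big|\lesssim[u]_{r+1/3}\|u\|_{r+2/3}.
\]
Pair $Xu=\gamma D^*Du-\gamma^{-1}f-f'$ with $Xu$ in $H^r$. For $r\leq s$ this gives
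\[
\|Xu\|_r^2\lesssim\gamma[u]_{r+1/3}\|u\|_{r+2/3}+B^2.
\]
With \eqref{eq:v}, we obtain
\begin{equation}\label{eq:x}
\|Xu\|_{s-1/3}^2\lesssim AB,\qquad\|Xu\|_s\lesssim\gamma^{1/4}A.
\end{equation}

Finally, let $Y=Y_j$ and $T=\Lambda^{2s-2/3}[Y,X]$, which has order $2s+1/3$. Then
\begin{align*}
\|[Y,X]u\|_{s-1/3}^2&=(Xu,Y^*Tu)+(Yu,XTu)\\
&=-(Xu,TYu)+(Yu,TXu)+(Xu,\Psi^{2s+1/3}u)+(Yu,\Psi^{2s+1/3}u)\\
&\lesssim[u]_{s+1/3}(\|Xu\|_s+\|u\|_s)+\|Xu\|_{s-1/3}A\lesssim A^{3/2}B^{1/2}.
\end{align*}
The fields $X,Y_j,[Y_j,X]$ span the tangent space. So \eqref{eq:v}, \eqref{eq:x} and the last bound give $A^2\lesssim A^{3/2}B^{1/2}$, that is, $A\lesssim B$.
\end{proof}

Now let $M$ be arbitrary. Each compact subset of $M$ has a neighborhood which embeds isometrically in a closed manifold of the same dimension: double a smooth compact domain containing it, and extend the metric. We use such an embedding to define Sobolev norms of compactly supported functions.

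\begin{cor}\label{cor:local}
Let $\chi,\tilde\chi\in C_c^\infty(M;\RR)$, with $\tilde\chi=1$ near $\supp\chi$. Let $s\in\RR$ and $U\Subset\CC\setminus\sigma(L_M)$. For $\lambda\in U\setminus\sigma(P_\gamma)$,
\[
\|\chi E_\gamma(\lambda)\chi\|_{H^s\to H^{s+2/3}}\lesssim\gamma^{-1}+\|\tilde\chi E_\gamma(\lambda)\tilde\chi\|_{L^2\to L^2}.
\]
\end{cor}
\begin{proof}
Since $E_\gamma(\lambda)^*=JE_\gamma(\bar\lambda)J$, duality and interpolation reduce the claim to $s\geq0$. Suppose that $e$ is smooth and $(P_\gamma-\lambda)e=\gamma f'$, with $\Pi f'=0$. We first show that
\begin{equation}\label{eq:locest}
\|\chi e\|_{s+2/3}\lesssim B:=\|\tilde\chi f'\|_s+\|\tilde\chi e\|.
\end{equation}

Let $\psi$ range over the real cutoffs on $M$ supported in the interior of $\{\tilde\chi=1\}$. Denote by $(C_r)$ the statement that $\|\psi e\|_r+\gamma[\psi e]_r\lesssim B$ for each $\psi$. Pair the equation with $\psi^2e$. Since $\int\psi(X\psi)|\Pi e|^2=0$, we get $\gamma^2[\psi e]_0^2\lesssim\gamma[\psi e]_0B+B^2$. This proves $(C_0)$. Next,
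\[
P_\gamma(\psi e)=\big(\lambda\psi e-\gamma(X\psi)\Pi^\perp e\big)+\gamma\big(\psi f'-(X\psi)\Pi e\big),
\]
and $\Pi$ annihilates the second bracket. If $(C_r)$ holds and $r\leq s$, then \eqref{eq:h2} gives $\|\psi e\|_{r+2/3}\lesssim B$ for each $\psi$. Then \eqref{eq:h1} with $\alpha=1/3$ gives $(C_{r'})$ for $r'=\min(r+1/3,s)$. After finitely many steps we reach $(C_s)$, and \eqref{eq:locest} follows.

For smooth $F$, let $w=(L_M-\lambda)^{-1}\Pi\chi F$ and $e=E_\gamma(\lambda)\chi F-n\gamma^{-1}Xw$. By \eqref{eq:Q},
\[
(P_\gamma-\lambda)e=\Pi^\perp\chi F+Qw+n\lambda\gamma^{-1}Xw,
\]
and $\Pi$ annihilates the right side. By elliptic regularity, the local $H^{s+2}$ norms of $w$ are $\Ocal(\|F\|_s)$. Now apply \eqref{eq:locest}.
\end{proof}

\subsection{Spectral convergence}
\begin{proof}[Proof of Theorem \ref{thm:main}]
With $z=\lambda+1$, the resolvent identity gives
\begin{equation}\label{eq:resid}
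E_\gamma(\lambda)=\big(I+z(P_\gamma-\lambda)^{-1}\big)(R_\gamma-G)\big(I+z(L_M-\lambda)^{-1}\Pi\big).
\end{equation}

(a) By accretivity and Lemma \ref{lem:inv}, $(P_\gamma-\lambda)^{-1}$ is uniformly bounded on $U$ for large $\gamma$. So Proposition \ref{prop:limit} and \eqref{eq:resid} show that $E_\gamma(\lambda)$ and its adjoint tend strongly to zero, uniformly on $U$.

Take $\gamma_j\to\infty$, $\lambda_j\in U$, and a bounded sequence $F_j$ in $L^2$. Then $\tilde\chi E_{\gamma_j}(\lambda_j)\tilde\chi F_j$ tends weakly to zero. It is bounded in $H^{2/3}$ by Corollary \ref{cor:local}, so it tends to zero in $L^2$ by Rellich's theorem. Thus $\|\tilde\chi E_\gamma(\lambda)\tilde\chi\|\to0$ uniformly on $U$, and Corollary \ref{cor:local} gives \eqref{eq:local}.

Let $\lambda_0\in\RR$, and suppose that the disc $|\lambda-\lambda_0|\leq r$ avoids $\sigma(P_\gamma)$ along a sequence $\gamma\to\infty$. By \eqref{eq:circle} and the maximum principle, $\|(P_\gamma-\lambda_0-i\eta)^{-1}\|\leq6/r$ for $0<\eta<r$. The bound passes to the strong limit. Letting $\eta\to0$ shows that $\lambda_0\notin\sigma(L_M)$.

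(b) We first record what follows from
\begin{equation}\label{eq:norm}
\|R_\gamma-G\|_{L^2\to L^2}\to0.
\end{equation}
On $U\Subset\CC\setminus\sigma(L_M)$, the operators $I-zG$ have uniformly bounded inverses, hence so do $I-zR_\gamma$ for large $\gamma$. Thus $U$ avoids $\sigma(P_\gamma)$, and \eqref{eq:resid} gives
\begin{equation}\label{eq:transfer}
\|E_\gamma(\lambda)\|\lesssim_U\|R_\gamma-G\|,\qquad\lambda\in U.
\end{equation}
The Riesz projectors then converge in norm. Together with (a), this shows that \eqref{eq:norm} implies $\sigma(P_\gamma)\to\sigma(L_M)$. By Corollary \ref{cor:local}, it also implies \eqref{eq:local} on $U$.

In particular (iii) implies (ii), and clearly (ii) implies (i). Assume (i). We must prove \eqref{eq:norm} and the compactness of $G$. Fix $r_0\geq2$. For large $\gamma$ we can choose $r\in[r_0,2r_0]$ so that the circle $|\lambda|=r$ avoids $\sigma(P_\gamma)$, and the resolvent has only finitely many poles inside, all of finite rank. By the residue theorem,
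\[
(1-r^2)R_\gamma-\frac1{2\pi i}\oint_{|\lambda|=r}\frac{\lambda^2-r^2}{\lambda+1}(P_\gamma-\lambda)^{-1}d\lambda
\]
has finite rank. By \eqref{eq:circle}, the integral term has norm at most $12r$. So the distance $\eta_\gamma$ from $R_\gamma$ to the compact operators is $\Ocal(1/r_0)$. Since $r_0$ is arbitrary, $\eta_\gamma\to0$.

If $f_j\rightharpoonup0$ and $\|f_j\|\leq1$, then $\limsup(K_\gamma f_j,f_j)\leq\eta_\gamma$. Since $0\leq G\leq K_\gamma$ for all $\gamma$, it follows that $G$ is compact. Put $B_\gamma=K_\gamma-G$. Let $\gamma_j\to\infty$, and let $f_j$ be unit vectors. After passing to a subsequence, $f_j\rightharpoonup f$. For fixed $\gamma$, monotonicity gives
\[
\limsup_j\|B_{\gamma_j}^{1/2}f_j\|\leq\limsup_j\|B_\gamma^{1/2}f_j\|\leq\|B_\gamma^{1/2}f\|+2\eta_\gamma^{1/2}.
\]
The right side tends to zero as $\gamma\to\infty$. Hence $\|B_\gamma\|\to0$, and \eqref{eq:norm} follows from \eqref{eq:RK}.
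\end{proof}

\section{Convergence on open sets}\label{sec:3}
When $M$ is open in a closed manifold $N$, the process on $SM$ is the process on $SN$ killed on leaving $SM$. We write $P^N_\gamma$ for the operator on $SN$. Extension by zero is an isometry from $\Wcal_0$ into the space $\Wcal$ of $N$. By Proposition \ref{prop:limit}, this gives $\Hk(M)\subset H^1(N)$.

\subsection{Regularity up to the boundary}
\begin{proof}[Proof of Theorem \ref{thm:open}]
Let $f\geq0$, $u=R_\gamma f$ and $\tau\geq1$, and put $y=\tau(P_\gamma^N+\tau)^{-1}u$. Since $u\geq0$, formula \eqref{eq:def} gives
\[
y\geq\tau(P_\gamma+\tau)^{-1}u=u-(P_\gamma+\tau)^{-1}P_\gamma u.
\]
As $\|y\|\leq\|u\|\leq\|f\|$ and $\|P_\gamma u\|\leq2\|f\|$, we obtain
\[
\|u-y\|^2\leq2(u-y,u)\leq2\big((P_\gamma+\tau)^{-1}P_\gamma u,u\big)\leq4\tau^{-1}\|f\|^2.
\]
Since $P^N_\gamma y=\tau(u-y)$, estimate \eqref{eq:h2} gives $\|y\|_{2/3}\lesssim\tau^{1/2}\|f\|$. Taking $\tau=2^{2k/3}$, we conclude that
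\[
\|\mathbf 1_{[2^k,2^{k+1})}(\Lambda)u\|\lesssim(\tau^{-1/2}+\tau^{1/2}2^{-2k/3})\|f\|\lesssim2^{-k/3}\|f\|.
\]
By linearity, $R_\gamma:L^2(SM)\to H^\sigma(SN)$ is bounded for each $\sigma<1/3$, uniformly in $\gamma\geq1$. (For fixed $\gamma<1$, the proof of \eqref{eq:h2} applies with constants depending on $\gamma$.) So $R_\gamma$ is compact, and Theorem \ref{thm:main}(b) applies.

Now $(P_\gamma-\lambda)^{-1}=R_\gamma(I+z(P_\gamma-\lambda)^{-1})$. Hence $E_\gamma(\lambda)$ is uniformly bounded from $L^2$ to $H^{\sigma'}$ for $\sigma<\sigma'<1/3$. Interpolation with the convergence on $L^2$ proves the claim.

For the last assertion, let $N=(\RR/2\ZZ)^n$, $r_k=2^{-k^2}$, and $M=N\setminus F$, where $F$ is the closed set
\[
F=\{x_1=0\}\cup\bigcup_{k\geq2}\{x_1=2^{-k},\ \sin(\pi x_2/r_k)\geq0\}.
\]
Fix $\gamma$ and $\alpha\in(2/3,1)$, on which constants may now depend. Let $u=R_\gamma1=\EE(1-e^{-\zeta})$, and write $r=r_k$ with $k$ large. Let $\Sigma$ be the set of $(x,v)$ with $v_1\geq1/2$ and $0<2^{-k}-x_1<r^\alpha$, whose straight ray meets $\{x_1=2^{-k}\}$ at a point with $x_2\in[r/4,3r/4]+2r\ZZ$. Its measure is comparable to $r^\alpha$.

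The velocity is a Brownian motion on the sphere, so $\EE\sup_{s\leq t}|v_s-v|^2\lesssim t$. Fix a small $c>0$. With probability $1-\Ocal(r^{3\alpha-2})$, we have $|v_s-v|\leq cr^{1-\alpha}$ for $s\leq4r^\alpha/\gamma$. On this event a path from $\Sigma$, or from $\Sigma+re_2$, reaches $\{x_1=2^{-k}\}$ during this time, at distance less than $r/4$ from the point where its ray does.

A path from $\Sigma$ is then killed, so $u\lesssim r^\alpha+r^{3\alpha-2}$ on $\Sigma$. A path from $\Sigma+re_2$ passes through a gap. With probability $1-\Ocal(2^{-k})$ its velocity has positive first component until time $2^{-k}/\gamma$, and it cannot reach the next hyperplane before then. So $u\gtrsim2^{-k}$ on $\Sigma+re_2$. Therefore
\[
\|u(\cdot+r_ke_2)-u\|^2\gtrsim4^{-k}r_k^\alpha.
\]
If $u\in H^\sigma$ with $0<\sigma\leq1$, the left side is $\Ocal(r_k^{2\sigma})$, which forces $2\sigma\leq\alpha$. Letting $\alpha\downarrow2/3$ gives $\sigma\leq1/3$. Since $G1\in H^1(N)$, the assertion follows.
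\end{proof}

\subsection{The boundary condition}
The next lemma is a velocity averaging estimate in the tradition of \cite{GLPS}. We give the short proof.

\begin{lem}\label{lem:avg}
On a closed manifold $N$, $\|\Pi\phi\|_{H^{1/2}(N)}\lesssim\|\phi\|_\Wcal$ for $\phi\in C^\infty(SN)$.
\end{lem}
\begin{proof}
We may assume that $\phi$ is supported over a coordinate chart. Fix a nonzero $\beta\in C_c^\infty((0,\infty))$ with $\beta\geq0$, and put $\Phi(x,v)=\beta(|v|_g)\phi(x,v/|v|_g)$ for $v\in\RR^n$. The geodesic spray preserves $|v|_g$, and differs from $v\cdot\partial_x$ by a vector field in $v$. Hence
\[
\|\Phi\|_{L^2_xH^1_v}+\|v\cdot\partial_x\Phi\|_{L^2_xH_v^{-1}}\lesssim\|\phi\|_\Wcal.
\]
Also, $\int\Phi\,dv$ is $\Pi\phi$ times a smooth positive function.

Take the Fourier transform in $x$. For $|\xi|\geq1$ put $\delta=|\xi|^{-1/3}$ and $m(v)=\theta'(v\cdot\xi/\delta|\xi|)$, where $\theta\in C_c^\infty(\RR)$ and $\theta(t)=t$ near $0$. Integration by parts gives $|\int m\hat\Phi\,dv|\lesssim\delta^{3/2}\|\hat\Phi\|_{H^1_v}$. On a fixed ball, the function $(1-m)/(v\cdot\xi)$ has $H^1_v$ norm $\Ocal(|\xi|^{-1}\delta^{-3/2})$. Thus
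\[
\Big|\int\hat\Phi\,dv\Big|\lesssim|\xi|^{-1/2}\big(\|\hat\Phi\|_{H^1_v}+\|(v\cdot\xi)\hat\Phi\|_{H_v^{-1}}\big),
\]
and Plancherel's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
(a) We may assume that $u$ is real. Let $F=u-\gamma Xu\in L^2$. Along each path,
\[
\frac d{dt}\big(e^{-t}u(x_t)\big)=-e^{-t}F(Z_t).
\]
For almost every starting point, $R_\gamma|F|$ and $R_\gamma|u|$ are finite. For such a point, $\ell(u)=\lim_{t\uparrow\zeta}e^{-t}u(x_t)$ exists almost surely, vanishes on $\{\zeta=\infty\}$, and satisfies $\EE\,\ell(u)=u-R_\gamma F$. So $u\in\Hk(M)$ if and only if $\EE\,\ell(u)=0$ almost everywhere. This proves sufficiency.

Conversely, let $u\in\Hk(M)$. The operators $\tau(L_M+\tau)^{-1}$ are sub-Markovian, being strong limits of sub-Markovian operators. Hence normal contractions preserve the form domain \cite[Theorem 1.4.1]{FOT}, and $\tilde u=\sqrt{1+u^2}-1\in\Hk(M)$. Since $\tilde u\geq0$, the equality $\EE\,\ell(\tilde u)=0$ forces $\ell(\tilde u)=0$ almost surely. This is the stated condition.

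(b) For $F\in C_c^\infty(SM)$, the function $R_\gamma^*F$ is bounded. So the identity $(\phi,F)=(\phi-\gamma X\phi,R_\gamma^*F)$ extends from $\phi\in C_c^\infty(M)$ to $\phi\in W_0^{1,1}(M)$. If also $\phi\in H^1(M)$, it gives $\phi\in\Dom(P_\gamma)$. This is the first inclusion.

If $u\in\Hk(M)$, Proposition \ref{prop:limit} provides $\phi_j\in C_c^\infty(SM)$ converging to $u$ in $\Wcal$. By Lemma \ref{lem:avg}, $\Pi\phi_j\in C_c^\infty(M)$ converges to $u$ in $H^{1/2}(N)$. This is the second inclusion. If $M$ is locally the region above the graph of a continuous function, then every function in $H^1(N)$ vanishing almost everywhere outside $M$ belongs to $H_0^1(M)$ \cite[Theorem 1.4.2.2]{Gr}. So $\Hk(M)=H^1_0(M)$.

(c) Suppose that $\mathcal H^{n-1}(F)=0$. Covering $F$ by balls with $\sum r_i^{n-1}$ small gives Lipschitz functions $\psi_j$, equal to one near $F$, with $\psi_j\to0$ in $W^{1,1}(N)$. For $\phi\in C^\infty(N)$, the functions $(1-\psi_j)\phi$ show that $\phi\in W_0^{1,1}(M)$. By (b), $\Hk(M)=H^1(N)$.

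If $\dim_HF>n-1$, Frostman's lemma gives a probability measure $\mu$ on $F$ with finite $(n-1)$-energy, that is, $\mu\in H^{-1/2}(N)$. It annihilates $\widetilde H^{1/2}(M)$, so $\Hk(M)\subset H^1(N)$ contains no nonzero constant. Since $L_M$ has discrete spectrum, $\inf\sigma(L_M)>0$.
\end{proof}

\section{Convergence on complete manifolds}\label{sec:4}
\begin{proof}[Proof of Theorem \ref{thm:complete}]
(a) We use $a,b$ from \eqref{eq:ab}. Put
\[
d_\gamma=(E_\gamma(-1)f,f)=(f,a)-(f,w)\geq0.
\]
By \eqref{eq:weak} with $\phi=w$, \eqref{eq:gap} and \eqref{eq:Q},
\[
(f,w)=(a,w)+(b,Xw)\leq(\|a\|^2+\|Db\|^2)^{1/2}(f,w)^{1/2}.
\]
So $(f,w)\leq\|a\|^2+\|Db\|^2$, and \eqref{eq:aben} gives
\begin{equation}\label{eq:Da}
\gamma^2\|Da\|^2\leq d_\gamma.
\end{equation}
The $V_2$ component of the first equation in \eqref{eq:ab}, together with \eqref{eq:blim}, shows that in the sense of distributions
\begin{equation}\label{eq:a2}
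\Big(\frac{2\gamma^2}{n-1}+1\Big)\Pi_2a=\Pi_2Xb\to Qw.
\end{equation}
If $\gamma^2d_\gamma$ is bounded along some sequence, then by \eqref{eq:Da} the left side of \eqref{eq:a2} is bounded in $L^2$ along it, and so $Qw\in L^2$. This proves \eqref{eq:exact} when $Qw\notin L^2$.

Now suppose that $Qw\in L^2$. For $\psi\in C_c^\infty(M)$, test the second equation in \eqref{eq:ab} against $n\psi Xw\in V_1$. This is allowed because $w\in H^2_{\rm loc}$. By \eqref{eq:Q},
\[
(1+n\gamma^{-2})(b,\psi Xw)=(a,\psi\Delta_Mw)-(a,\psi Qw)-n(a,(X\psi)Xw).
\]
By completeness we may let $\psi\to1$ boundedly, with $\|\nabla\psi\|_\infty\to0$. Since $d_\gamma=(a,\Delta_Mw)-(b,Xw)$ by \eqref{eq:weak}, we arrive at
\begin{equation}\label{eq:d}
d_\gamma=n\gamma^{-2}(b,Xw)+(\Pi_2a,Qw).
\end{equation}
Here $|(b,Xw)|\leq\|f\|^2$, and $\|\Pi_2a\|\leq\sqrt n\,\gamma^{-1}d_\gamma^{1/2}$ by \eqref{eq:Da}. Therefore
\begin{equation}\label{eq:dbound}
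d_\gamma\leq n\gamma^{-2}(2\|f\|^2+\|Qw\|^2).
\end{equation}
In particular, \eqref{eq:a2} holds weakly in $L^2$. Multiply \eqref{eq:d} by $\gamma^2$ and pass to the limit using \eqref{eq:blim} and \eqref{eq:a2}. The result is $n\|\nabla w\|^2+\frac{n-1}2\|Qw\|^2$, which is the right side of \eqref{eq:exact} by \eqref{eq:Q}.

(b) If $\|K_\gamma-G\|=\Ocal(\gamma^{-2})$, then \eqref{eq:exact} gives $\|\mathring\nabla^2w\|\lesssim\|(\Delta_M+1)w\|$, and \eqref{eq:CZ} follows. Conversely, $C_c^\infty(M)$ is a core for $\Delta_M$ on a complete manifold, so \eqref{eq:CZ} extends to $\Dom(\Delta_M)$. Then \eqref{eq:dbound} gives $\|K_\gamma-G\|=\Ocal(\gamma^{-2})$.

In that case $\|R_\gamma-G\|=\Ocal(\gamma^{-1})$ by \eqref{eq:RK}. So \eqref{eq:norm} holds, and the spectrum converges. The bound \eqref{eq:rate} follows from \eqref{eq:transfer} and Corollary \ref{cor:local}. The odd part of $E_\gamma(-1)f$ is $\gamma^{-1}b$, so \eqref{eq:blim} gives
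\[
\liminf_{\gamma\to\infty}\gamma\|E_\gamma(-1)f\|\geq\sqrt n\,\|\nabla w\|.
\]
This shows that the order $\gamma^{-1}$ is optimal. If $\operatorname{Ric}\geq-\kappa$, Bochner's formula gives
\[
\|\nabla^2w\|^2\leq\|\Delta_Mw\|^2+\kappa\|\nabla w\|^2\leq(1+\kappa)\|f\|^2.
\]
Thus \eqref{eq:CZ} holds and $\|Qw\|^2\leq2(1+\kappa)\|f\|^2$. The explicit bound now follows from \eqref{eq:RK} and \eqref{eq:dbound}.

(c) Choose a smooth $\theta:\RR\to(0,1]$ such that, for all integers $k\geq1$,
\[
\theta(r)\leq e^{-r^2}\ \text{ on }[2k,2k+\tfrac12],\qquad\theta=1\ \text{ on }(-\infty,0]\cup[2k+1,2k+\tfrac32].
\]
Let $g_0$ be a flat metric of volume one on $\mathbb T^{n-1}$, and equip $M=\RR\times\mathbb T^{n-1}$ with
\[
g=\theta^2dr^2+(\theta e^{r^2})^{2/(n-1)}g_0.
\]
This metric is complete, and its volume form is $\theta^2e^{r^2}dr\,dy$. For $u\in C_c^\infty(M)$ put $\psi=e^{r^2/2}u$. Then
\[
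\|\nabla u\|^2\geq\int|\partial_r\psi-r\psi|^2dr\,dy\geq\int(1+r^2)|\psi|^2dr\,dy\geq\int_M(1+r^2)|u|^2\,d{\rm Vol}.
\]
So $\Delta_M\geq1$, and $\Delta_M$ has compact resolvent by Rellich's theorem.

Let $\phi_k(r)$ be a smooth function which increases from $0$ to $1$ on $[2k,2k+\frac12]$, decreases to $0$ on $[2k+2,2k+\frac52]$, and is locally constant elsewhere. Then $\|\nabla\phi_k\|_{L^1}\leq2$, while $\|\phi_k\|\to\infty$. For $\tau>0$, the operator $\tau(P_\gamma^*+\tau)^{-1}$ is a contraction on $L^\infty$. Hence
\[
\tau\big((P_\gamma+\tau)^{-1}\phi_k,\phi_k\big)=\|\phi_k\|^2+\gamma\big(X\phi_k,(P^*_\gamma+\tau)^{-1}\phi_k\big)\geq\|\phi_k\|^2-2\gamma/\tau.
\]
Letting $k\to\infty$ gives $\|(P_\gamma+\tau)^{-1}\|\geq1/\tau$ for every $\tau>0$. Therefore $0\in\sigma(P_\gamma)$.
\end{proof}

\end{document}
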